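\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathrm L}
\newcommand{\M}{\mathrm M}
\newcommand{\D}{\mathrm D}
\newcommand{\G}{\mathrm G}
\newcommand{\eps}{\varepsilon}

\title[A criterion for the propagation of Gevrey singularities]{Testing Gevrey regularity on hypo-analytic structures and a criterion for the propagation of Gevrey singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
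For every smooth hypo-analytic structure we give a necessary and sufficient condition for the Gevrey regularity of solutions to propagate along a fiber or an elliptic submanifold. The condition is a two-constants inequality for polynomials, and it is the same for all orders $s>1$ and for $\mathcal C^\infty$. It also decides when the decay of the FBI transform on one maximally real slice characterizes Gevrey regularity. For the non-homogeneous system we characterize simultaneous propagation in a scale of ultradifferentiable classes. On analytic tube structures we obtain, for each single order, a geometric criterion for propagation and for hypoellipticity.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Hanges and Treves \cite{HT} from 1983 states that the hypo-analyticity of solutions propagates along every connected elliptic submanifold. It is also classical that hypo-analyticity of a solution can be tested on a single maximally real submanifold \cite{Tr}. Braun Rodrigues \cite{BR1} took up the corresponding questions for Gevrey regularity. He characterized Gevrey vectors by the decay of the FBI transform on \emph{all} maximally real slices near a point. From this he deduced propagation along a fiber, assuming that the structure is analytic and of tube type and that the neighboring fibers follow the given one. The FBI characterization has since been microlocalized and extended to Denjoy--Carleman classes \cite{SB,BR2}. There are also Gevrey propagation theorems for real tube systems \cite{CKMT} and for scalar operators satisfying condition (P) \cite{LaLe}. We know of no earlier necessary and sufficient condition for general structures.

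Here we ask where the decay of the FBI transform really has to be checked. To describe the answer, let $Z$ be the map of first integrals, and let $p,q$ belong to a compact connected subset $K$ of a fiber of $Z$, or to a small piece $K$ of an elliptic submanifold. Our main result, Theorem \ref{main}, says that Gevrey decay near $p$ implies Gevrey regularity near $q$, for all solutions defined near $K$, if and only if the following holds. For all neighborhoods $\Omega$ of $K$ and $A\subset\Omega$ of $p$, there are a neighborhood $B$ of $q$ and $\theta>0$ such that
\[
\sup_{Z(B)}|P|\le\Big(\sup_{Z(A)}|P|\Big)^{\theta}\Big(\sup_{Z(\Omega)}|P|\Big)^{1-\theta}
\]
for all holomorphic polynomials $P$. The structure is only assumed to be smooth. In particular, propagation for one order $s\in(1,\infty]$ implies propagation for all orders. When $K$ lies in a fiber, the same statement holds with $A$ inside one slice. The case $p=q$ then determines exactly when one slice suffices, for solutions, in the FBI characterization of \cite{BR1}.

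For the non-homogeneous system, Theorem \ref{nonhom} shows that propagation in all classes $\G^\Lambda$ of Section \ref{classes} is equivalent to a H\"older stability inequality. As a consequence, neither analyticity nor the tube form is needed in the propagation theorem of \cite{BR1}. On analytic tubes, Theorem \ref{tube} replaces the hypothesis on neighboring fibers by a condition on sublevel sets that is necessary and sufficient for each single $s\in(1,\infty]$. It also characterizes smooth and Gevrey hypoellipticity of these structures. One question is left open: we do not know whether, for the non-homogeneous system on a general structure, propagation for a single order already implies the H\"older inequality.

Several ideas used below come from earlier work. The link between H\"older estimates and continuation of regularity goes back to John \cite{Jo}; see also \cite{UU}. Our basic tool is the Gaussian operator of Baouendi and Treves \cite{BT}, treated as a heat semigroup in the spirit of Matsuzawa \cite{Mat}. Passing from a priori estimates to plurisubharmonic functions is a method of H\"ormander \cite{Ho73}, and we use the Ohsawa--Takegoshi theorem as Demailly does in \cite{De}.

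Section 2 contains the definitions and the basic estimates. Section 3 relates H\"older inequalities to Gevrey vectors. The main theorem is proved in Section 4, and the non-homogeneous system is treated in Section 5. Section 6 gives examples, among them an analytic structure of corank one that is not hypoelliptic although its first integral is open.

\section{Preliminaries}

\subsection{Hypo-analytic structures}
We work in one chart $U=V\times W$, where $V\subset\R^m$ and $W\subset\R^n$ are balls and $m,n\ge1$. Points are written $y=(x,t)$. The first integrals are $Z(x,t)=x+i\phi(x,t)$, with $\phi$ real and smooth near $\overline U$. After shrinking the chart and dilating $t$ we may assume that
\[
\|\mathrm d\phi\|\le 1/4 .
\]
Let $\D=(\M_1,\dots,\M_m,\LL_1,\dots,\LL_n)$ be the commuting frame dual to $(\mathrm dZ,\mathrm dt)$. A \emph{solution} is a distribution with $\LL u=0$. If $\LL u$ is smooth, then $u$ is locally a smooth function of $t$ with values in distributions in $x$ (see \cite[\S I.4]{Tr}). It therefore has traces on the \emph{slices} $V\times\{t\}$.

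A \emph{fiber} is a level set of $Z$. A submanifold $\Sigma$ is \emph{elliptic} if it has local coordinates $(\eta,\tau)\in\C^d\times\R^e$ in which $\eta$ consists of $d$ of the functions $Z_j$ and $Z|_\Sigma$ is a holomorphic function of $\eta$ alone. The fields $\partial_{\bar\eta}$ and $\partial_\tau$ annihilate $Z$, so they are combinations of the $\LL_j$. Complex submanifolds of CR manifolds are examples.

\begin{defn}
A compact connected set $K\subset U$ is \emph{admissible} if it lies in a fiber or in an elliptic submanifold, $Z(K)$ is polynomially convex, and the fibers of $Z|_K$ are connected.
\end{defn}

Every compact connected subset of a fiber is admissible. Every point of an elliptic submanifold $\Sigma$ has a basis of admissible neighborhoods in $\Sigma$, namely products of a closed polydisc and a cube.

We write $|f|_S=\sup_S|f|$, and $|F|_S=|F\circ Z|_S$ when $F$ is defined in $\C^m$ and $S\subset U$. The letters $C,c$ denote positive constants that may change from line to line.

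\subsection{Gevrey vectors and propagation}\label{classes}
A \emph{weight} is a function $\Lambda:\{1,2,\dots\}\to[1,\infty)$ such that $\Lambda(k)/k$ is nondecreasing. We say that $u\in\G^\Lambda$ near a set if, on a neighborhood of that set, $u$ is smooth and for some integer $\nu\geq1$
\begin{equation}\label{class}
|\D^\alpha u|\le\Lambda(\nu|\alpha|+\nu)^{|\alpha|+\nu}\qquad\text{for all }\alpha .
\end{equation}
For functions on a slice only the derivatives $\M^\alpha$ are used. Since $\Lambda(Ck)\ge C\Lambda(k)$ for integers $C\geq 1$, a factor $C^{|\alpha|+1}$ can be absorbed by increasing $\nu$. The weight $k^s$ gives the Gevrey vectors $\G^s$ of \cite{BR1}. We put $\G^\infty=\mathcal C^\infty$.

From now on we fix an admissible set $K$, two points $p,q\in K$ (possibly equal) with $t$-coordinates $t_p,t_q$, and a \emph{test set} $Y$. The test set is $U$; if $K$ lies in a fiber, it may instead be the slice through $p$.

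\begin{defn}
Property $(\mathrm P_\Lambda)$ holds if every distribution $u$ defined near $K$, with $\LL u\in\G^\Lambda$ near $K$ and $u|_Y\in\G^\Lambda$ near $p$, belongs to $\G^\Lambda$ near $q$. Property $(\mathrm P^0_\Lambda)$ is the same statement for solutions. For the classes $\G^s$, $1\le s\le\infty$, we write $(\mathrm P_s)$ and $(\mathrm P^0_s)$.
\end{defn}

Finitely many smooth functions on compact sets satisfy \eqref{class} for a common weight. So if one of these properties holds for all weights, it also holds for $s=\infty$.

\begin{lem}\label{baire}
Let $\Omega'\Subset U$ be an open neighborhood of $K$, and $A'\subset\Omega'$ an open neighborhood of $p$ in $Y$.
\begin{enumerate}
\item[(a)] Assume $(\mathrm P_\Lambda)$. For each $\nu_0$ there are $\nu$ and a neighborhood $B$ of $q$ with the following property. If $u\in\mathcal C^\infty(\Omega')$, $|u|\le\nu_0$, and \eqref{class} holds with $\nu_0$ for $u$ on $A'$ and for $\LL u$ on $\Omega'$, then \eqref{class} holds with $\nu$ for $u$ on $B$.
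\item[(b)] Assume $(\mathrm P_\infty)$. For each $l$ there are $l'$, $C$ and a neighborhood $B$ of $q$ such that, for $u\in\mathcal C^\infty(\Omega')$,
\[
\max_{|\alpha|\le l}|\D^\alpha u|_B\le C|u|_{\Omega'}+C\max_{|\alpha|\le l'}\big(|\D^\alpha u|_{A'}+|\D^\alpha\LL u|_{\Omega'}\big).
\]
\end{enumerate}
Under $(\mathrm P^0_\Lambda)$ or $(\mathrm P^0_\infty)$ the same conclusions hold for solutions.
\end{lem}

\begin{proof}
Consider the bounded continuous $u$ on $\Omega'$ such that $u|_{A'}$ and $\LL u$ are smooth and satisfy \eqref{class} with $\nu_0$, up to a constant factor. They form a Banach space. By hypothesis it is the union, over large $\nu$, of the closed, convex, symmetric sets defined by \eqref{class} on $B(q,1/\nu)$. By Baire's theorem one of these sets is a neighborhood of $0$, and (a) follows after increasing $\nu$.

For (b) use the Fr\'echet space in which all derivatives of $u|_{A'}$ and of $\LL u$ are bounded, and the closed sets defined by $|\D^\alpha u|\le\nu$ almost everywhere on $B(q,1/\nu)$ for $|\alpha|\le l$. In both spaces the solutions form a closed subspace.
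\end{proof}

\subsection{The FBI transform and the Gaussian operator}
Write $\langle z\rangle^2=z\cdot z$. Let $v\in\mathcal C^\infty(W;\mathcal E'(V))$ have compact support in $U$. With $Z'=Z(x',t)$, its FBI transform is
\[
\mathfrak F[v](t;z,\zeta)=\int e^{i\zeta\cdot(z-Z')-\langle\zeta\rangle\langle z-Z'\rangle^2}\Big(1+i\frac{(z-Z')\cdot\zeta}{\langle\zeta\rangle}\Big)v(x',t)\,\mathrm dZ'.
\]
Take the chart centered at $p$ and normalized as in \cite[\S3]{BR1}, and let $\chi$ be a cutoff equal to $1$ near $p$. If $1<s<\infty$ and $\LL u\in\G^s$, then $u|_Y\in\G^s$ near $p$ if and only if
\begin{equation}\label{fbi}
\big|\mathfrak F[\chi u]\big(t;Z(x,t),{}^{\mathrm t}Z_x(x,t)^{-1}\xi\big)\big|\le Ce^{-c|\xi|^{1/s}}\qquad\text{for $(x,t)\in Y$ near $p$, } \xi\in\R^m\setminus0 .
\end{equation}
For $Y=U$ this is \cite[Theorem 3.6]{BR1}. For a slice it is the same theorem without the variables $t$; see also \cite{SB}. Thus the hypothesis on $u|_Y$ in all our results can be read as \eqref{fbi}.

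In the proofs we use instead the operator
\[
\E_hv(z,t)=(4\pi h)^{-m/2}\int e^{-\langle z-Z'\rangle^2/4h}\,v(x',t)\,\mathrm dZ',\qquad E_hv(x,t)=\E_hv(Z(x,t),t).
\]
The function $\E_hv$ is entire in $z$. With $\Delta=\sum\partial_{z_j}^2$,
\[
\partial_{z_j}\E_hv=\E_h\M_jv,\qquad\partial_{t_j}\E_hv=\E_h\LL_jv,\qquad\partial_h\E_hv=\Delta\E_hv .
\]
In particular $E_h$ commutes with $\D$. As $h\to0$, $E_hv\to v$ in distributions on each slice, and in $\mathcal C^\infty$ if $v$ is smooth. These facts are part of the proof of the approximation theorem; see \cite{BT} and \cite[Chapter II]{Tr}.

Let $x\in V$ and $d=|z-Z(x,t)|$. The bound on $\mathrm d\phi$ gives $\operatorname{Re}\langle z-Z'\rangle^2\ge|x-x'|^2/4-3d^2$. Hence, for bounded $v$, $h>0$ and $r\ge0$,
\begin{equation}\label{bounded}
|\E_hv(z,t)|\le Ce^{d^2/h}\Big(\sup_{|x'-x|<r}|v(x',t)|+e^{-r^2/32h}\sup_{x'}|v(x',t)|\Big).
\end{equation}
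For a distribution we differentiate the kernel finitely many times. This gives a number $\kappa$ such that, for $0<h\le1$,
\begin{equation}\label{distr}
|\E_hv(z,t)|\le Ch^{-\kappa}e^{2d^2/h},\qquad |\E_hv(z,t)|\le Ce^{(2d^2-r^2/32)/h}\ \text{ if $v(\cdot,t)=0$ on $B(x,r)$}.
\end{equation}
Here $C$ depends on $v$ and on $r>0$. We use Cauchy's inequalities in the form
\begin{equation}\label{cauchy}
|\partial^\alpha F(z)|\le|\alpha|!\Big(\frac{\sqrt m}{r}\Big)^{|\alpha|}\sup_{B(z,r)}|F|,\qquad\frac{h^k}{k!}|\Delta^kF(z)|\le\Big(\frac{2m^2kh}{r^2}\Big)^k\sup_{B(z,r)}|F| .
\end{equation}
With $r=\sqrt{kh}$ they give, for $k\ge1$,
\begin{equation}\label{crude}
|\M^\alpha E_hv|\le C^kh^{-\kappa}(k/h)^{|\alpha|/2},\qquad|\alpha|\le k,\quad 0<h\le1 .
\end{equation}

Put $T_{k,h}v=(-h)^k\Delta^k\E_hv/k!$. At a point where $\Delta^k\E_hv$ stays bounded as $h\to0$, Taylor's formula in $h$ reads
\begin{equation}\label{taylor}
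\lim_{h\to0}\E_hv=\sum_{j<k}T_{j,\delta_0^2/k}\,v+2k\int_0^{\delta_0}T_{k,\delta^2/k}\,v\,\frac{\mathrm d\delta}{\delta}.
\end{equation}
For $h=\delta^2/k$ we have
\begin{equation}\label{pieces}
\sum_{j<k}|T_{j,h}v(z,t)|\le(2m^2)^k\sup_{B(z,\delta)}|\E_hv(\cdot,t)|,\qquad|T_{k,h}v(Z(y),t)|\le C^k\delta\,\|v\|_{\mathcal C^1}.
\end{equation}
Both follow from \eqref{cauchy} with $r=\delta$. For the second, first write $\Delta^k\E_hv=\sum_j\Delta^{k-1}\partial_{z_j}\E_h\M_jv$ and use \eqref{bounded}.

\begin{lem}\label{local}
Let $v(\cdot,t)$ be smooth on $B(x,r)\subset V$. Let $\vartheta\in\mathcal C_c^\infty(B(x,r))$ equal $1$ on $B(x,r/2)$, with $0\le\vartheta\le1$ and $|\mathrm d\vartheta|\le4/r$. Then, for $|\alpha|=k$ and all $h>0$,
\[
|\M^\alpha E_h(\vartheta v)(x,t)|\le C\sum_{j=0}^k(Ck/r)^{k-j}\max_{|\gamma|=j}\sup_{B(x,r)}|\M^\gamma v(\cdot,t)| .
\]
If $v(\cdot,t)$ satisfies \eqref{class} on $B(x,r)$, then the numbers $\M^\alpha E_hv(x,t)$, $0<h\le1$, satisfy \eqref{class} with a new $\nu$ that depends only on the old one, on $r$ and on $v$.
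\end{lem}

\begin{proof}
Move the derivatives inside one at a time. Then $\partial_z^\alpha\E_h(\vartheta v)$ is $\E_h(\vartheta\M^\alpha v)$ plus $k$ terms of the form $\partial_z^\beta\E_h((\M_l\vartheta)\M^\gamma v)$, where $|\gamma|=0,\dots,k-1$ and $|\beta|=k-1-|\gamma|$. Since $\M_l\vartheta$ vanishes on $B(x,r/2)$, \eqref{bounded} bounds $\E_h((\M_l\vartheta)\M^\gamma v)$ by $Cr^{-1}\sup|\M^\gamma v|$ for $d\le r/12$. Now apply \eqref{cauchy}. For the last assertion, note also that $\E_h((1-\vartheta)v)$ is bounded for $d\le r/16$, by \eqref{distr}.
\end{proof}

\begin{lem}\label{twoconst}
There are $c_0,\theta_0\in(0,1)$ and $C$ with the following property. Let $B(x,r)\subset V$ and $z_1=Z(x,t)$. Let $F$ be holomorphic with $|F|\le1$ on $B(z_1,2r)$, and suppose $|F(Z(x',t))|\le\eps$ for $x'\in B(x,r)$. Then $|F|\le C\eps^{\theta_0}$ on $B(z_1,c_0r)$.
\end{lem}

\begin{proof}
Fix $t$ and put $v=\vartheta\,F\circ Z$. Lemma \ref{local} gives $|\partial_z^\alpha\E_hv(z_1,t)|\le C(C|\alpha|/r)^{|\alpha|}$, and these derivatives tend to $\partial^\alpha F(z_1)$ as $h\to0$. So on a ball $B(z_1,2cr)$ the functions $\E_hv(\cdot,t)$ are bounded by $C$ and converge to $F$.

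Apply \eqref{taylor} at $z\in B(z_1,\delta_0)$, with $\delta_0=c_0r\le cr$. By \eqref{pieces} and \eqref{bounded}, the sum is at most $C(2m^2e^4)^k\eps$. By \eqref{cauchy}, the integral term is at most $C(2m^2c_0^2/c^2)^k$, which is at most $Ce^{-k}$ if $c_0$ is small. Optimize in $k$.
\end{proof}

\section{H\"older inequalities and Gevrey vectors}

Let $v$ be as above, let $\Lambda$ be a weight, and let $\nu\ge\kappa$ be a positive integer. For $k\ge1$ put $\lambda=\Lambda(\nu k)$ and $h_k=k/\lambda^2\le1$. For $0<h\le h_k$ put
\[
a=\nu^kh^{-\nu}\lambda^k,\qquad b=\nu^kh^{-\nu}(k/h)^{k/2}=a\,(h_k/h)^{k/2}\ge a .
\]
Given $\nu_1$, we have for all large $\nu$ and all $|\alpha|=k\geq1$
\begin{equation}\label{ab}
\Lambda(\nu_1k+\nu_1)^{k+\nu_1}\le a,\qquad\|\M^\alpha E_hv\|_{\mathcal C^1}\le b .
\end{equation}
The first inequality uses $\lambda^2\le k/h$. The second is \eqref{crude} for $v$, $\M v$ and $\LL v$.

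\begin{lem}\label{transfer}
Let $B\subset U$ and $0<\theta<1$. Suppose that $|\M^\alpha E_hv|_B\le Ca^\theta b^{1-\theta}$ whenever $|\alpha|=k\ge1$ and $h\le h_k$. Then the functions $\M^\beta E_hv$ satisfy \eqref{class} on $B$, uniformly in $0<h\le1$. If $B$ is open and $\LL v\in\G^\Lambda$ on $B$, then $v\in\G^\Lambda$ on $B$.
\end{lem}

\begin{proof}
Given $\beta$, take $l=\lceil(\nu+1)/\theta\rceil(|\beta|+1)$ and $k=|\beta|+2l$. For $h\ge h_k$, \eqref{crude} gives $|\M^\beta E_hv|\le C^kh_k^{-\nu}\lambda^{|\beta|}$. For $h<h_k$ we expand $\M^\beta E_hv$ in $h$ about $h_k$, with a remainder of order $l$. By \eqref{crude}, the term of order $j<l$ is at most $C^kh_k^{-\nu}\lambda^{|\beta|}(mk)^j/j!$. Our choice of $l$ gives $l-\nu-(1-\theta)k/2\ge1$. So on $B$ the remainder is at most
\[
\frac{Cm^l\nu^k\lambda^k}{(l-1)!}\int_0^{h_k}h^{l-1-\nu}(h_k/h)^{(1-\theta)k/2}\,\mathrm dh\le Cm^l\nu^kh_k^{-\nu}\lambda^{|\beta|}\frac{k^l}{(l-1)!}.
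\]
Altogether $|\M^\beta E_hv|_B\le C^k\Lambda(\nu k)^{|\beta|+2\nu}$, with $k\le C(|\beta|+1)$. This is the first assertion. If $B$ is open, let $h\to0$ to obtain the same bound for $\M^\beta v$. All other derivatives $\D^\alpha v$ are derivatives of $\LL v$.
\end{proof}

For an open set $\Omega\Subset U$ and sets $A\subset Y\cap\Omega$, $B\subset\Omega$, consider the inequality
\begin{equation}\label{holder}
|w|_B\le C\big(|w|_A+|\LL w|_\Omega\big)^\theta\,\|w\|_{\mathcal C^1(\Omega)}^{1-\theta},\qquad w\in\mathcal C^\infty(U),
\end{equation}
with some $C$ and $0<\theta<1$. If it holds for one exponent, it holds for all smaller ones.

\begin{prop}\label{suff}
Assume \eqref{holder}, with $B$ open. If $\LL u\in\G^\Lambda$ near $\overline\Omega$ and $u|_Y\in\G^\Lambda$ near $\overline A$, then $u\in\G^\Lambda$ on $B$.
\end{prop}

\begin{proof}
Let $v=\chi u$, with $\chi=1$ near $\overline\Omega$, and let $w=\M^\alpha E_hv$. Lemma \ref{local}, applied to $v$ and to $\LL v$, together with \eqref{ab} gives $|w|_A\le a$, $|\LL w|_\Omega\le a$ and $\|w\|_{\mathcal C^1}\le b$ for large $\nu$. So Lemma \ref{transfer} applies.
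\end{proof}

On $K$ itself the inequality always holds. The question will be whether it extends to a neighborhood of $q$.

\begin{lem}\label{along}
Let $\Omega\Subset U$ be open.
\begin{enumerate}
\item[(a)] Let $Q\subset\Omega$ be compact. There is $C$ such that $|w(y)-w(y')|\le C|\LL w|_\Omega^{1/n}\|w\|_{\mathcal C^1(\Omega)}^{1-1/n}$ whenever $y,y'$ lie in a connected subset of $Q$ on which $Z$ is constant.
\item[(b)] If $K\subset\Omega$ and $A$ is a neighborhood of $p$ in $Y\cap\Omega$, then \eqref{holder} holds with $B=K$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $\|w\|_{\mathcal C^1(\Omega)}=1$.

(a) Put $\eps=|\LL w|_\Omega$ and $v=\chi w$, where $\chi\in\mathcal C_c^\infty(\Omega)$ equals $1$ near $Q$. The connected set has the form $\{x_*\}\times S$, and $Z=z_*$ on it. For small $\delta$, the closed cubes of a grid of side $\delta$ that meet $S$ have connected union. Two points of this union are joined in it by a path of length at most $C\delta^{1-n}$. On the union, \eqref{bounded} gives $|\partial_t\E_{\delta^2}v(z_*,t)|\le C(\eps+e^{-c/\delta^2})$. Also $|E_{\delta^2}v-v|\le C\delta$, by \eqref{taylor} and \eqref{pieces} with $k=1$. Hence $|w(y)-w(y')|\le C(\delta+\delta^{1-n}\eps)$. Optimize in $\delta$.

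(b) If $K$ lies in a fiber, use (a). Otherwise $Y=U$ and $K$ lies in an elliptic submanifold $\Sigma$. Put $\eps=|w|_A+|\LL w|_\Omega$. On a coordinate patch of $\Sigma\cap\Omega$ that is a product of a ball and a cube, $\partial_{\bar\eta}w$ and $\partial_\tau w$ are $O(\eps)$. Solving a $\bar\partial$-equation shows that, on a slightly smaller patch, $w$ is within $C\eps$ of a holomorphic function of $\eta$. By the two-constants theorem, a bound $C\eps^\theta$ on a fixed open subset of this patch gives a bound $C\eps^{\theta'}$ on its compact subsets. A finite chain of patches starting at $p$ covers $K$.
\end{proof}

We now fix some notation for the proofs of necessity. Let $\Omega\Subset U$ be an open neighborhood of $K$, and $A\subset\Omega$ an open neighborhood of $p$ in $Y$. Choose $\chi\in\mathcal C_c^\infty(\Omega)$, with $0\le\chi\le1$, equal to $1$ near the closure of an open set $\Omega'\supset K$. Choose an open neighborhood $A'\Subset A\cap\Omega'$ of $p$ in $Y$. Suppose that $u\in\mathcal C^\infty(U)$ satisfies
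\begin{equation}\label{small}
\|u\|_{\mathcal C^1(\Omega)}\le e^k,\qquad|u|_A+|\LL u|_\Omega\le e^{-Nk},
\end{equation}
and put $v=\chi u$. By \eqref{bounded} there is $c_1>0$ such that, for $h=\delta^2/k$ with $\delta^2\le c_1/(N+1)$,
\begin{equation}\label{smallE}
\begin{aligned}
|\E_hv(Z(y)+\zeta,t)|&\le Ce^{k|\zeta|^2/\delta^2-Nk},&&y=(x,t)\in A',\\
|\partial_t\E_hv(Z(y)+\zeta,t)|&\le Ce^{k|\zeta|^2/\delta^2-Nk},&&y=(x,t)\in\Omega' .
\end{aligned}
\end{equation}
Here $\partial_t$ is taken with $z$ fixed, and the constants do not depend on $u,k,N,\delta$. The next lemma says that if $u$ is not small near $q$, then it oscillates there at some small scale.

\begin{lem}\label{scales}
There are $N_0,k_0,C_0$ with the following property. Assume \eqref{small} with $N\ge N_0$ and $k\ge k_0$, and let $\delta_0^2\le c_1/(N+1)$. If $|y-q|\le\delta_0/2$ and $|u(y)|\ge e^{-k}$, then
\[
|T_{k,\delta^2/k}\,v(Z(y),t)|\ge e^{-2k}\qquad\text{for some }\delta\in[e^{-C_0k},\delta_0].
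\]
\end{lem}

\begin{proof}
Let $h_0=\delta_0^2/k$ and $|\zeta|\le2\delta_0$. The function $w(y')=\E_{h_0}v(Z(y')+\zeta,t')$ satisfies $\|w\|_{\mathcal C^1}\le Ce^{5k}$ and $|w|_{A'}+|\LL w|_{\Omega'}\le Ce^{(4-N)k}$. Lemma \ref{along}(b) gives $|\E_{h_0}v(Z(q)+\zeta,t_q)|\le Ce^{(5-\theta N)k}$. Integrate the second line of \eqref{smallE} from $t_q$ to $t$; this is allowed because $\delta_0$ is small when $N_0$ is large. We obtain
\[
|\E_{h_0}v(\cdot,t)|\le Ce^{(9-\theta N)k}\quad\text{on }B(Z(q),2\delta_0)\supset B(Z(y),\delta_0).
\]
Now apply \eqref{taylor} at $(Z(y),t)$. By \eqref{pieces}, the sum is at most $e^{-2k}$ if $N_0,k_0$ are large, and so is the contribution of $\delta\le e^{-C_0k}$ if $C_0$ is large. If the conclusion failed, we would get $|u(y)|\le(2+2C_0k^2)e^{-2k}<e^{-k}$.
\end{proof}

\section{Propagation of singularities for solutions}

We can now state the main theorem.

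\begin{thm}\label{main}
In any smooth hypo-analytic structure, let $K,p,q,Y$ be as in Section \ref{classes}. The following are equivalent.
\begin{enumerate}
\item $(\mathrm P^0_s)$ holds for some $s\in(1,\infty]$.
\item $(\mathrm P^0_\Lambda)$ holds for every weight; in particular $(\mathrm P^0_s)$ holds for all $s\in[1,\infty]$.
\item For every neighborhood $\Omega\Subset U$ of $K$ and every neighborhood $A\subset\Omega$ of $p$ in $Y$, there are a neighborhood $B$ of $q$ in $U$ and $0<\theta<1$ such that
\begin{equation}\label{poly}
|P|_B\le|P|_A^\theta\,|P|_\Omega^{1-\theta}\qquad\text{for all }P\in\C[z_1,\dots,z_m].
\end{equation}
\end{enumerate}
\end{thm}

Take $K=\{p\}$ and let $Y$ be the slice. The theorem then says that the FBI estimate \eqref{fbi}, at the single value $t=t_p$, characterizes the solutions that are Gevrey near $p$ exactly when (3) holds.

The proof needs two lemmas. The first is a semiglobal form of the Baouendi--Treves approximation.

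\begin{lem}\label{glue}
Let $\chi\in\mathcal C_c^\infty(U)$ equal $1$ near $K$. There are a neighborhood $\Omega'$ of $K$ and $\rho,c_2>0$ with the following property. For every solution $u$ near $\operatorname{supp}\chi$ there are polynomials $P_h$, $0<h\le1$, such that
\[
|P_h(z)-\E_h(\chi u)(z,t)|\le C_ue^{-c_2/h},\qquad y=(x,t)\in\Omega',\quad|z-Z(y)|\le\rho .
\]
If $u$ is continuous, one can take $C_u=C|u|_{\operatorname{supp}\chi}$.
\end{lem}

\begin{proof}
Put $f=\E_h(\chi u)$ and $\widetilde K=\{(Z(y),t):y\in K\}$. Call a quantity \emph{negligible} if it is $O(C_ue^{-c_2/h})$. By \eqref{bounded} and \eqref{distr}, $\partial_tf=\E_h(u\LL\chi)$ is negligible on a fixed neighborhood $\mathcal N$ of $\widetilde K$, for a suitable $c_2$.

The sets $S_z=\{t:(z,t)\in\widetilde K\}$ are connected. By compactness we can cover $Z(K)$ by finitely many open balls $O_j$, and choose connected finite unions of open balls $W_j$, so that $O_j\times W_j\subset\mathcal N$ and $S_z\subset W_j$ for all $z\in\overline{O_j}$. Pick $t_j\in W_j$ and put $f_j=f(\cdot,t_j)$. Then $f-f_j$ is negligible on $O_j\times W_j$. If $\overline{O_j}\cap\overline{O_l}$ meets $Z(K)$, then $W_j$ meets $W_l$, so $f_j-f_l$ is negligible on $O_j\cap O_l$.

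Since $Z(K)$ is polynomially convex, it has a neighborhood $O\Subset\bigcup O_j$ that is a polynomial polyhedron and avoids all the other sets $\overline{O_j}\cap\overline{O_l}$. Let $g=\sum\sigma_jf_j$, where $\sigma_j\in\mathcal C_c^\infty(O_j)$ and $\sum\sigma_j=1$ on $O$. Then $\bar\partial g$ is negligible on $O$, and $g-f$ is negligible on a fixed neighborhood of $\widetilde K$. H\"ormander's $L^2$ estimate for $\bar\partial$ and interior estimates give a holomorphic function on $O$ whose difference from $g$ is negligible on compact subsets. The Oka--Weil theorem replaces it by a polynomial. Both results are in \cite{HoSCV}.
\end{proof}

The second lemma removes the dependence on $s$. It uses the following case of the Ohsawa--Takegoshi theorem \cite{OT,De}. If $\Psi$ is plurisubharmonic on a ball $O\subset\C^m$, $z_0\in O$ and $\Psi(z_0)>-\infty$, then there is a holomorphic $F$ on $O$ with $F(z_0)=e^{\Psi(z_0)}$ and $\int_O|F|^2e^{-2\Psi}\le C$. The constant depends only on $O$.

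\begin{lem}\label{psh}
Assume $(\mathrm P^0_s)$ for some $s\in(1,\infty]$. Let $\Omega',A'$ be as in Lemma \ref{baire}, let $\rho>0$, and put $R=30m$. There are a neighborhood $B_0$ of $q$ and $N_1,\delta_1>0$ with the following property. Let $\delta\le\delta_1$, and let $\psi$ be plurisubharmonic on $\C^m$ with
\[
\psi(Z(y)+\zeta)\le1+|\zeta|^2/\delta^2\quad(y\in\Omega',\ |\zeta|\le\rho),\qquad\psi(Z(y)+\zeta)\le-N_1\quad(y\in A',\ |\zeta|\le\delta).
\]
Then $\psi\le4$ on $B(Z(y),R\delta)$ for all $y\in B_0$.
\end{lem}

\begin{proof}
Throughout, $\delta$ is small. Let $y\in\Omega'$, $z_1=Z(y)$, and $z_0\in B(z_1,R\delta)$ with $\psi(z_0)>-\infty$. Put $r=R\delta/c_0$ and $\sigma=\sqrt mR\delta$, where $c_0$ and $\theta_0$ are the constants of Lemma \ref{twoconst}.

Let $\omega\ge(m+1)\log(1/\delta)$ be a number to be chosen. Apply the extension theorem to $\Psi=\omega\psi$ on a fixed large ball. By the mean value inequality,
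\[
|F(z)|\le C\delta^{-m}\exp\Big(\omega\sup_{B(z,\delta/2)}\psi\Big)\le\exp\Big(\omega+\omega\sup_{B(z,\delta/2)}\psi\Big).
\]
Write $F_\alpha=\sigma^{|\alpha|}\partial^\alpha F/|\alpha|!$. Using \eqref{cauchy} we find a constant $C_1\ge3$, depending only on $m$ and $c_0$, such that for all $\alpha$
\begin{equation}\label{Fbounds}
|F|_{\Omega'}\le e^{3\omega},\qquad|\partial^\alpha F|_{A'}\le e^{(1-N_1)\omega}|\alpha|!\,(2\sqrt m/\delta)^{|\alpha|},\qquad\sup_{B(z_1,2r)}|F_\alpha|\le e^{C_1\omega}.
\end{equation}
We claim that one can choose $\omega$ and an integer $l$, and also $N_1$, $C$ and a neighborhood $B_1$ of $q$ that do not depend on $\delta$ or $\psi$, so that
\begin{equation}\label{claim}
|F_\alpha|_{B_1}\le Ce^{3\omega-|\alpha|}\quad(|\alpha|<l),\qquad|F_\alpha|_{B_1}\le Ce^{3\omega-C_1\omega/\theta_0}\quad(|\alpha|=l).
\end{equation}

Suppose first that $s<\infty$. By Lemma \ref{baire}(a) there are $B_1$ and $C_2$ such that the bounds $|F|_{\Omega'}\le e^{3\omega}$ and $|\partial^\alpha F|_{A'}\le e^{3\omega}|\alpha|!^s$, for all $\alpha$, imply $|\partial^\alpha F|_{B_1}\le e^{3\omega}C_2^{|\alpha|+1}|\alpha|!^s$. Take
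\[
l=\big\lfloor(eC_2\sigma)^{-1/(s-1)}\big\rfloor,\qquad\omega=\theta_0l/C_1 .
\]
Then $\omega\ge c\,\delta^{-1/(s-1)}$, while $\sup_j(2\sqrt m/\delta)^jj!^{1-s}\le\exp(C\delta^{-1/(s-1)})$. So \eqref{Fbounds} gives the required bound on $A'$ for a fixed large $N_1$. Consequently $|F_\alpha|_{B_1}\le C_2e^{3\omega}(C_2\sigma l^{s-1})^{|\alpha|}\le C_2e^{3\omega-|\alpha|}$ for $|\alpha|\le l$. This is \eqref{claim}.

If $s=\infty$, take $\omega=(m+1)\log(1/\delta)$ and a fixed $l\ge(m+1)C_1/\theta_0$. Let $l'$ and $B_1$ be given by Lemma \ref{baire}(b), and take $N_1=l'+1$. Then \eqref{Fbounds} gives $|F_\alpha|_{B_1}\le Ce^{3\omega}\delta^{|\alpha|}$ for $|\alpha|\le l$, and \eqref{claim} follows again.

Now let $y\in B_0$, where $B_0\Subset B_1\cap\Omega'$ is a neighborhood of $q$. For $|\alpha|=l$, apply Lemma \ref{twoconst} to $e^{-C_1\omega}F_\alpha$ with $\eps=Ce^{-C_1\omega/\theta_0}$. It gives $|F_\alpha|\le C$ on $B(z_1,R\delta)$. Taylor's formula on the segment from $z_1$ to $z_0$ yields
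\[
e^{\omega\psi(z_0)}=|F(z_0)|\le\sum_{j<l}\max_{|\alpha|=j}|F_\alpha(z_1)|+\max_{|\alpha|=l}\sup_{B(z_1,R\delta)}|F_\alpha|\le Ce^{3\omega}.
\]
Since $\omega\to\infty$ as $\delta\to0$, we get $\psi(z_0)\le4$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(1)$ is clear.

\smallskip
$(3)\Rightarrow(2)$. Let $u$ be a solution near $K$ with $u|_Y\in\G^\Lambda$ near $p$. Put $v=\chi u$, and take $\Omega'$ and $P_h$ from Lemma \ref{glue}. Choose $A\subset\Omega'$ so that $u|_Y\in\G^\Lambda$ near $\overline A$. Let $B\subset\Omega'$ and $\theta$ be given by (3) for $\Omega'$ and $A$. For $|\alpha|=k$, Cauchy's inequalities show that $P=\partial^\alpha P_h$ satisfies
\[
|P\circ Z-\M^\alpha E_hv|_{\Omega'}\le C^{k+1}k! .
\]
For large $\nu$ the right side is at most $a$, and Lemma \ref{local} and \eqref{ab} give $|P|_A\le2a$ and $|P|_{\Omega'}\le2b$. By \eqref{poly}, $|\M^\alpha E_hv|_B\le3a^\theta b^{1-\theta}$. Lemma \ref{transfer} shows that $u\in\G^\Lambda$ near $q$.

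\smallskip
$(1)\Rightarrow(3)$. We may take $\Omega$ and $A$ open. Choose $\chi,\Omega',A'$ as in Section 3, with $\Omega'$ small enough for Lemma \ref{glue}. Take $B_0,N_1,\delta_1$ from Lemma \ref{psh}, and put $N=\max(N_0,N_1+2)$. Fix $\delta_0\le\min(\delta_1,\rho/R)$ with $\delta_0^2\le\min(c_1,c_2,1)/(N+1)$. Let $B=B_0\cap B(q,\delta_0/2)$.

Let $P$ be a polynomial with $|P|_\Omega=1$ and $|P|_A\le e^{-\gamma}$, where $\gamma>0$. For a large integer $k$ put $j=\lceil Nk/\gamma\rceil$ and $u=(P\circ Z)^j$. Then \eqref{small} holds, because $\|u\|_{\mathcal C^1(\Omega)}\le C_Pj$. We claim that $|u|_B\le e^{-k}$.

If not, Lemma \ref{scales} gives $y\in B$ and $h=\delta^2/k$, with $\delta\le\delta_0$, such that $|T_{k,h}v(Z(y),t)|\ge e^{-2k}$, where $v=\chi u$. The error in Lemma \ref{glue} is at most $Ce^{-Nk}$. Since $|v|\le1$, \eqref{bounded} and \eqref{smallE} show that $\psi=k^{-1}\log|P_h|$ satisfies the hypotheses of Lemma \ref{psh} when $k$ is large. Hence $|\E_hv(\cdot,t)|\le2e^{4k}$ on $B(Z(y),R\delta)$. By \eqref{cauchy},
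\[
|T_{k,h}v(Z(y),t)|\le2e^{4k}\,450^{-k}<e^{-2k}
\]
for large $k$, because $e^6<450$. This contradiction proves the claim.

Thus $|P|_B\le e^{-k/j}$. Letting $k\to\infty$ gives $|P|_B\le e^{-\gamma/N}$, which is \eqref{poly} with $\theta=1/N$.
\end{proof}

\section{Propagation for the non-homogeneous system}

\subsection{General structures}

\begin{thm}\label{nonhom}
In any smooth hypo-analytic structure the following are equivalent.
\begin{enumerate}
\item $(\mathrm P_\Lambda)$ holds for every weight.
\item For every open neighborhood $\Omega\Subset U$ of $K$ and every neighborhood $A\subset\Omega$ of $p$ in $Y$, inequality \eqref{holder} holds for some neighborhood $B$ of $q$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{suff} gives $(2)\Rightarrow(1)$. Suppose that (2) fails for $\Omega$ and $A$, which we may take open. We construct a weight for which $(\mathrm P_\Lambda)$ fails.

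There are points $y_j\to q$ and functions $u_j$ with $\|u_j\|_{\mathcal C^1(\Omega)}=1$ and
\[
|u_j(y_j)|>e^{j+1}\big(|u_j|_A+|\LL u_j|_\Omega\big)^{1/j}.
\]
Put $k_j=\lceil j-\log|u_j(y_j)|\rceil$. Then $|u_j(y_j)|\ge e^{-k_j}$ and $|u_j|_A+|\LL u_j|_\Omega\le e^{-jk_j}$. Apply Lemma \ref{scales} with $\delta_0=2|y_j-q|+1/j$ and $N=\min(j,c_1\delta_0^{-2}-1)$; note that $N\to\infty$. For large $j$ we obtain scales $\delta_j\to0$ with $\delta_j\ge e^{-C_0k_j}$.

We next regularize in $t$, dropping the index $j$ for a moment. Put $h=\delta^2/k$, $f=\E_h(\chi u)$ and
\[
\Phi(z,\tau)=(4\pi h)^{-n/2}\int e^{-\langle\tau-t'\rangle^2/4h}f(z,t')\,\mathrm dt',\qquad(z,\tau)\in\C^{m+n}.
\]
Let $\Omega''\Subset\Omega'$ be an open neighborhood of $K$. Suppose $y=(x,t)\in\Omega''$, $|z-Z(y)|\le\delta$ and $|\tau-t|\le\delta$. The kernel has integral $1$, and its modulus is at most $Ch^{-n/2}e^{k-3|t-t'|^2/16h}$. By \eqref{bounded},
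\[
|f(z,t')-f(z,t)|\le Ce^{2k+|t-t'|^2/8h}.
\]
By \eqref{smallE}, the right side gains a factor $e^{-Nk}$ when $|t-t'|$ is less than a fixed constant. Hence $|\Phi(z,\tau)-f(z,t)|\le Ce^{3k}(e^{-Nk}+e^{-ck/\delta^2})$.

So there are numbers $N_j'\to\infty$ such that this difference is at most $e^{-N_j'k_j}$, and such that $|f(z,t)|\le e^{-N_j'k_j}$ when $y\in A''=A'\cap\Omega''$. The functions $g_j(y)=\Phi(Z(y),t)$ are uniformly bounded on $\Omega''$. Cauchy's inequalities give
\begin{equation}\label{upper}
|\D^\alpha g_j|\le2(C|\alpha|/\delta_j)^{|\alpha|}e^{-N_j'k_j}
\end{equation}
on $A''$ for all $\alpha$, and on $\Omega''$ whenever $\D^\alpha$ contains one of the fields $\LL$. By Lemma \ref{scales} and \eqref{cauchy}, $h^k|\Delta^k\Phi|/k!\ge e^{-3k}$ at the point corresponding to $y_j$, for large $j$. Therefore
\begin{equation}\label{lower}
\max_{|\alpha|=2k_j}|\M^\alpha g_j(y_j)|\ge(ck_j/\delta_j)^{2k_j}.
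\end{equation}

Pass to a subsequence such that $N_j'$ is positive and increasing, $N'_{j+1}\ge C_0jk_j$, and $\delta_{j+1}\le\delta_j/(j+1)$. Define
\[
\Lambda(l)=l\cdot\max\Big\{1,\ \sup_j\delta_j^{-1}e^{-N_j'k_j/l}\Big\}.
\]
The term of index $j$ is at most $1$ when $N_j'\ge C_0l$, so $\Lambda$ is finite, and it is a weight. For a fixed integer $\mu$ and large $j$,
\[
\Lambda(\mu k_j)\le\mu k_j\delta_j^{-1}\max\big(1/j,\,e^{-N_j'/\mu}\big)=o(k_j/\delta_j).
\]
By \eqref{upper}, the $g_j$ satisfy the hypotheses of Lemma \ref{baire}(a) on $\Omega'',A''$ with one $\nu_0$. If $(\mathrm P_\Lambda)$ held, \eqref{lower} would give $(ck_j/\delta_j)^{2k_j}\le\Lambda(3\nu k_j)^{2k_j+\nu}$ for a fixed $\nu$. This is impossible for large $j$, because $\Lambda(3\nu k_j)=o(k_j/\delta_j)$ and $(k_j/\delta_j)^\nu\le C^{k_j}$.
\end{proof}

The following is the local statement behind \cite[Theorem 5.2]{BR1}, now for arbitrary smooth structures and all weights.

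\begin{cor}
Let $Q\subset U$ be compact and $p,q\in Q$. Suppose that, for each neighborhood $A$ of $p$, every point close enough to $q$ lies in a connected subset of $Q$ that is contained in a fiber and meets $A$. If $\LL u\in\G^\Lambda$ near $Q$ and $u\in\G^\Lambda$ near $p$, then $u\in\G^\Lambda$ near $q$.
\end{cor}

\begin{proof}
Lemma \ref{along}(a) gives \eqref{holder} for a neighborhood $B$ of $q$. Apply Proposition \ref{suff} with $Y=U$.
\end{proof}

\subsection{Analytic structures of tube type}
Let $Z=x+i\phi(t)$ with $\phi$ real-analytic, and let $K=\{x_*\}\times S$ lie in a fiber. Write $Y=V\times W_Y$, where $W_Y$ is $W$ or $\{t_p\}$. In this subsection we also allow $W_Y=\emptyset$; Lemma \ref{baire} remains valid, with $A'=\emptyset$. For $Y=\emptyset$ and $K=\{q\}$, property $(\mathrm P_s)$ is $\G^s$-hypoellipticity at $q$. For $t\in W$ and $\xi\in\R^m$ put
\[
g(\tau)=g_{t,\xi}(\tau)=\xi\cdot\big(\phi(\tau)-\phi(t)\big).
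\]

\begin{thm}\label{tube}
In this setting the following are equivalent.
\begin{enumerate}
\item $(\mathrm P_s)$ holds for some $s\in(1,\infty]$.
\item $(\mathrm P_\Lambda)$ holds for every weight; in particular $(\mathrm P_s)$ holds for all $s\in[1,\infty]$.
\item For all neighborhoods $W'$ of $S$ and $W_p$ of $t_p$ there is $c_*\in(0,1)$ with the following property. If $|t-t_q|<c_*$ and $|\xi|>1/c_*$, then the component of $\{\tau\in W':g(\tau)<1\}$ that contains $t$ meets $W_Y\cap W_p$ or meets $\{g<-c_*\}$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is clear.

\smallskip
$(1)\Rightarrow(3)$. Suppose that (3) fails for $W'$ and $W_p$. We may shrink them, so we take them open and relatively compact. There are $t_j\to t_q$ and $|\xi_j|>j$ such that the corresponding component $\Gamma_j$ misses $W_Y\cap W_p$, and $g\ge-1/j$ on $\Gamma_j$.

Put $\delta=1/|\xi_j|$, and fix an open set $W''$ with $S\subset W''\Subset W'$. For large $j$, the compact set $\Gamma_j\cap\overline{W''}\cap\{g\le1/2\}$ has distance at least $\delta$ from the complement of $\Gamma_j$. Let $d_1\ge d_2\ge\dots>0$ have sum less than $\delta$. By \cite[Theorem 1.4.2]{HoI} there is $\vartheta\in\mathcal C_c^\infty(\Gamma_j)$, equal to $1$ near that compact set, with $0\le\vartheta\le1$ and $|\partial^\beta\vartheta|\le C^{|\beta|}/(d_1\cdots d_{|\beta|})$. For $\omega>0$ set
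\[
u_j(x,\tau)=\vartheta(\tau)\,e^{\omega(i\xi_j\cdot x-g(\tau))}.
\]
The exponential is a solution. Thus $|u_j|\le e^{\omega/j}$, the function $u_j$ vanishes near $V\times(W_Y\cap W_p)$, and
\[
|\M^\alpha u_j(x_*,t_j)|=|(\omega\xi_j)^\alpha|,\qquad|\LL^\beta\M^\alpha u_j|\le|\partial^\beta\vartheta|\,(\omega/\delta)^{|\alpha|}e^{-\omega/2}\quad\text{on $V\times W''$ if }\beta\ne0 .
\]

If $s<\infty$, take $k=\lceil\delta^{-1/(s-1)}\rceil$, $\omega=4sk$, and $d_l=c\max(l,k)^{-s}$ with $c$ small. Then $\omega/\delta$ is comparable to $k^s$. Since $k^l\le\prod_{\mu\le l}\max(\mu,k)\le l!\,e^k$, the functions $\LL u_j$ satisfy $\G^s$ estimates on $V\times W''$ uniformly in $j$. Lemma \ref{baire}(a), applied to $e^{-\omega/j}u_j$, gives
\[
(ck^s)^l\le e^{4sk/j}C^{l+1}l^{sl}\qquad\text{for all }l .
\]
For $l=\lfloor c'k\rfloor$ with $c'$ small this implies $e^l\le Ce^{4sk/j}$, which is false for large $j$.

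If $s=\infty$, take $l'$ from Lemma \ref{baire}(b) for first derivatives. Put $d_l=2^{-l-1}\delta$ and $\omega=(4l'+4)\log(1/\delta)$. The derivatives of $\LL u_j$ up to order $l'$ are then bounded. We obtain $\omega/\delta\le C(1+\delta^{-(4l'+4)/j})$, which is again false for large $j$.

\smallskip
$(3)\Rightarrow(2)$. Let $u$ satisfy the hypotheses of $(\mathrm P_\Lambda)$. Choose $r$, $W_p$ and an open set $W''\supset S$ such that
\begin{itemize}
\item $\LL u\in\G^\Lambda$ near the closure of $\Omega=B(x_*,3r)\times W''$;
\item $u|_Y\in\G^\Lambda$ near the closure of $A=B(x_*,3r)\times(W_Y\cap W_p)$, and $A\subset\Omega$;
\item the diameter of $\phi(W'')$ is at most $r/16$.
\end{itemize}
Let $W'\subset W''$ be a neighborhood of $S$ that is a finite union of closed cubes, and take $c_*$ from (3).

The set of values of $\xi\cdot\phi|_{W'}$ at its local minima is countable, and these sets form a globally subanalytic family in $\xi$. By uniform finiteness \cite{DM}, each has at most $n_0$ elements, with $n_0$ independent of $\xi$. Put $\sigma_0=c_*^{n_0}$.

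Let $|t-t_q|<c_*$, $\omega>0$ and $|\xi|>\omega/c_*$. Denote by $\Gamma_\sigma$ the component of $\{\tau\in W':g<\sigma\omega\}$ that contains $t$. We claim that
\begin{equation}\label{deep}
\text{for some }\sigma\in[\sigma_0,1],\quad\Gamma_\sigma\text{ meets }W_Y\cap W_p\text{ or }\{g<-\sigma\omega\}.
\end{equation}
Suppose that $\Gamma_1$ misses $W_Y\cap W_p$. Then (3), applied to $\xi/(\sigma\omega)$, gives $\min_{\Gamma_\sigma}g<-c_*\sigma\omega$ for all $\sigma\le1$. This minimum is monotone in $\sigma$ and is attained at a local minimum of $g|_{W'}$, so it takes at most $n_0$ values. It therefore agrees at $\sigma=c_*^l$ and $\sigma=c_*^{l+1}$ for some $0\le l<n_0$. Then $\sigma=c_*^{l+1}$ satisfies \eqref{deep}.

Now let $v=\chi u$, with $\chi=1$ near $\overline\Omega$. On a tube, $E_h$ is the ordinary heat semigroup in $x$, and the estimates of Section 2 hold for all $x\in\R^m$. With $a,b$ as in Section 3, put $w=\M^\alpha E_hv/b$ and $\eps=a/b$. For large $\nu$,
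\[
\|w\|_{\mathcal C^1(\R^m\times W)}\le1,\qquad|w|_A\le\eps,\qquad|\LL w|_\Omega\le\eps,\qquad|\widehat w(\xi,t)|\le\eps e^{|\xi|}.
\]
The last bound holds because the partial Fourier transform $\widehat v$ grows polynomially. By Lemma \ref{transfer}, it suffices to prove that $|w(x,t)|\le C\eps^\theta$ for $|x-x_*|<r$ and $|t-t_q|<c_*$.

Write $\eps=e^{-N\omega}$, where $N\ge2$ is fixed below. We may assume $\omega\ge1$. Put $w_\xi(x',\tau)=w(x',\tau)e^{-i\xi\cdot x'+g(\tau)}$ and $h(\sigma)=r^2/(64\sigma\omega)$. We show that, for all $\xi$,
\begin{equation}\label{window}
|E_{h(\sigma_0)}w_\xi(x,t)|\le C(1+|\xi|)^ne^{-\sigma_0\omega/2}.
\end{equation}
If $|\xi|\le\omega/c_*$, the left side is at most $C\eps e^{|\xi|}\int e^{|\eta|-h(\sigma_0)|\eta|^2}\mathrm d\eta\le Ce^{(C-N)\omega}$, with $C$ independent of $N$. We fix $N$ so large that \eqref{window} follows.

If $|\xi|>\omega/c_*$, take $\sigma$ and a point $\tau_1\in\Gamma_\sigma$ as in \eqref{deep}. Cover $\Gamma_\sigma$ by grid cubes of side $c/(1+|\xi|)$. This gives a path in $W''$ from $t$ to $\tau_1$, of length at most $C(1+|\xi|)^n$, on which $g\le\sigma\omega+1$. Let $z=Z(x,t)$ with $|x-x_*|<2r$. Along the path, \eqref{bounded} with $d\le r/16$ gives
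\[
|\partial_\tau\E_{h(\sigma)}w_\xi(z,\tau)|\le Ce^{\sigma\omega+\sigma\omega/4}\big(\eps+e^{-2\sigma\omega}\big)\le Ce^{-3\sigma\omega/4}.
\]
In both cases of \eqref{deep}, \eqref{bounded} gives the same bound for $|\E_{h(\sigma)}w_\xi(z,\tau_1)|$. Hence
\[
|E_{h(\sigma)}w_\xi(x,t)|\le C(1+|\xi|)^ne^{-3\sigma\omega/4},\qquad|x-x_*|<2r .
\]
This function of $x$ is bounded by $1$ on $\R^m$. Apply the heat semigroup to it for the time $h(\sigma_0)-h(\sigma)$. For $|x-x_*|<r$, the points outside $B(x_*,2r)$ contribute at most $Ce^{-2\sigma_0\omega}$. This proves \eqref{window}.

Finally, $(4\pi h(\sigma_0))^{m/2}E_{h(\sigma_0)}w_\xi(x,t)$ is the Fourier transform at $\xi$ of
\[
x'\mapsto e^{-|x-x'|^2/4h(\sigma_0)}w(x',t).
\]
This function equals $w(x,t)$ at $x'=x$ and has Lipschitz constant at most $C\omega$. Convolve it with a Gaussian of width $\delta\le1$ and use \eqref{window}. We get $|w(x,t)|\le C\omega\delta+C\delta^{-m-n}e^{-\sigma_0\omega/2}$. The choice $\delta^{m+n+1}=e^{-\sigma_0\omega/2}$ gives $|w(x,t)|\le C\eps^\theta$.
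\end{proof}

In corank one no hypothesis on the neighboring fibers is needed, and one slice is enough.

\begin{cor}\label{corank}
If $m=1$, then $(\mathrm P_\Lambda)$ holds for every weight, with $Y$ the slice through $p$.
\end{cor}

\begin{proof}
We verify (3). We may assume $\phi=0$ on $S$, and by symmetry $\xi>1$. Let $Q\subset W'$ be a closed ball about $t_q$. Choose $\eta>0$ so that $\phi|_Q$ has no nonzero local minimum value in $[-\eta,\eta]$. Let $t$ be close to $t_q$, so that $|\phi(t)|<\eta/2$, and let $\Gamma$ be the component of $Q\cap\{\phi\le\phi(t)\}$ that contains $t$. This compact semianalytic set has finitely many components, so $\min_\Gamma\phi$ is a local minimum value. It is therefore less than $-\eta$ or equal to $0$.

In the first case $\Gamma$ meets $\{g<-\eta/2\}$. In the second case $\phi(t)\ge0$, and $\Gamma$ contains a component of $Q\cap\{\phi\le0\}$. Fix disjoint open neighborhoods of these finitely many components. For $t$ near $t_q$ they cover $Q\cap\{\phi\le\phi(t)\}$, so $\Gamma$ lies in the one containing $t_q$. Hence $t_q\in\Gamma$, and $\Gamma\cup S$ is a connected subset of $\{g\le0\}$ that contains $t_p$.
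\end{proof}

\section{Examples}

The first two examples are elementary. They show that \eqref{poly} is a real restriction, so that the theorem of Hanges and Treves has no unconditional analogue for any $s\in(1,\infty]$.

\begin{exa}
Consider the analytic tube $Z=(x_1+it_1,\ x_2+it_1^2(1+t_2^2))$. Let $K$ be a segment of the $t_2$-axis from $q=0$ to $p\ne0$. The entire function $F=\exp(iz_2-2i\sigma z_1-\sigma^2)$ satisfies
\[
\log|F\circ Z|=-(t_1-\sigma)^2-t_1^2t_2^2 .
\]
If $A$ is a small neighborhood of $p$, $B$ is any neighborhood of $q$ and $\sigma>0$ is small, then $|F|_A<1=|F|_B=|F|_\Omega$. So \eqref{poly} fails. The same happens along the complex line $z_1=z_3=0$ in the hypersurface $\operatorname{Im}z_3=|z_1|^2(1+|z_2|^2)$, with $F=\exp(iz_3+2\sigma z_1-\sigma^2)$.
\end{exa}

\begin{exa}
Let $Z=x(1+it^2)$ in $\R^2$ and $K=\{0\}\times[0,\tau]$, with $\tau>0$ small. Take $p=(0,0)$ and $q=(0,\tau)$. Then $Z(\Omega)$ contains two opposite sectors, each with one side in $Z(A)$. For small $B$, the set $Z(B)$ lies in subsectors on which the harmonic measure of that side is bounded below. So \eqref{poly} holds.

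In the other direction propagation fails. The function equal to $e^{-i/Z}$ for $x>0$ and to $0$ for $x<0$ is a bounded solution. It is smooth near $(0,\tau)$ and discontinuous at the origin. By Theorem \ref{main}, for every $s\in(1,\infty]$ the regularity of solutions passes from $(0,0)$ to $(0,\tau)$ but not back.
\end{exa}

\begin{exa}
Let $Z=x+it_1^2t_2^2$, let $q=0$, and let $p\ne0$ lie on the $t_1$-axis. Each component of a fiber on which $t_1t_2\neq0$ stays in one open quadrant. So the hypothesis of \cite[Theorem 5.2]{BR1} fails. Propagation from $p$ to $q$ nevertheless holds, by Corollary \ref{corank}.
\end{exa}

\begin{exa}
Maire's system \cite{Mai} is the tube with $\phi=(-3t_1,\ t_1^3+t_1^4t_2)$. It is known to be analytic hypoelliptic and not $\G^s$-hypoelliptic for $s\ge4$; see \cite{BT,CCP} and the account in \cite{BR2}. For $t=(\sigma,0)$ and $\xi=(\sigma^{-1},\sigma^{-3})$,
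\[
g(\tau)=\sigma^{-3}\big[(\tau_1-\sigma)^2(\tau_1+2\sigma)+\tau_1^4\tau_2\big].
\]
If $|\tau_2|\le1$ and $\sigma>0$ is small, then $g>1$ at $\tau_1=0$ and at $\tau_1=2\sigma$, and $g\ge-16\sigma$ in between. So condition (3) of Theorem \ref{tube} fails for $K=\{0\}$ and $Y=\emptyset$. The system is therefore not $\G^s$-hypoelliptic for any $s>1$.
\end{exa}

\begin{exa}
Replacing the parameter $\sigma$ in Maire's example by the variable $x$ gives the analytic structure of corank one
\[
Z=x+i\phi,\qquad\phi=t_1^3-3x^2t_1+t_1^4t_2 .
\]
No function $\phi(x,\cdot)$ has a local extremum. Indeed $\partial_{t_2}\phi\ne0$ if $t_1\ne0$, and $\phi$ changes sign across $t_1=0$. So $Z$ is an open map, and every solution is hypo-analytic \cite{Tr}.

Put $\Theta=Z+2iZ^3$ and $F_\sigma=\exp\big(i\sigma^{-4}\Theta-\sigma^{-3}(\Theta-\sigma)^2\big)$, which is a solution. Consider the box $|x-\sigma|\le\sigma/4$, $|t_1-\sigma|\le\sigma/4$, $|t_2|\le1$. On it $\Theta=x+i(t_1-x)^2(t_1+2x)+O(\sigma^4)$, so
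\[
\log|F_\sigma|=-\sigma^{-4}(t_1-x)^2(t_1+2x)-\sigma^{-3}(x-\sigma)^2+O(1).
\]
Take $\vartheta\in\mathcal C_c^\infty((3/4,5/4)^2)$ equal to $1$ near $(1,1)$, and set
\[
u=\sum_{\sigma=2^{-j},\ j\ge j_0}\vartheta(x/\sigma,t_1/\sigma)\,F_\sigma .
\]
The terms are uniformly bounded and have disjoint supports. Where the cutoff is not locally constant, $|F_\sigma|\le Ce^{-c/\sigma}$, and each derivative costs a fixed power of $1/\sigma$. Hence $\LL u\in\mathcal C^\infty$. But $|u(\sigma,\sigma,0)|\ge c$ for $\sigma=2^{-j}$, while $u=0$ for $t_1\le0$. So $u$ is not continuous at the origin.

Thus, for $K=\{0\}$ and $Y$ the slice $t=0$, property $(\mathrm P^0_\infty)$ holds and $(\mathrm P_\infty)$ fails. The introduction of \cite{BR2} records as open a conjecture of Treves, that an analytic structure of corank one is hypoelliptic if and only if $Z$ is open. This example shows that the conjecture is false in that form.
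\end{exa}

\end{document}
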